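\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\cD{{\cal D}}
\def\cH{{\cal H}}

\begin{document}

\title{Universal Extra Dimensions: an Axion Bound on the Six-Dimensional Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The six-dimensional Universal Extra Dimension model explains the number of
generations $n_g$ through anomaly cancellation. I show that the same
anomalies exclude it at the TeV scale, whichever Green-Schwarz sector cancels
them. The results are: (i) a sharp inequality $F_GF_W\le 1/(2\pi n_gA)$
between the gluon and $W$ decay constants of its axions and the compact area
$A$; (ii) a proof that fixed-point terms can neither remove these axions nor,
if their energy is positive, weaken the inequality; (iii) an upper bound on
the QCD axion decay constant from unitarity up to the cutoff $\Lambda$;
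(iv) the supernova limit $R^{-1}\gtrsim 9\times10^6\,(\Lambda R)$ GeV on the
chiral square, provided string instantons are negligible; and (v) a model
with a single two-form that is free of local and global anomalies and
asymptotically saturates the inequality.
\end{abstract}

\maketitle

\section{Introduction}

In Universal Extra Dimension (UED) models all Standard Model (SM) fields
propagate in a flat compact space of size $R$ \cite{acd}. Kundu's review
\cite{kundu} placed the minimal 5-d model in the window
400 GeV $<R^{-1}<$ 900 GeV, and presented the 6-d model as a TeV-scale
variant with more explanatory power. The minimal 5-d model has since been
excluded by LHC data together with the relic density \cite{lhc5}. This paper
concerns only the 6-d model, for which collider limits on $R^{-1}$ are of
order 1 TeV \cite{lhc6}.

What does the sixth dimension buy? Fermions are chiral in six dimensions, so
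there are new anomalies, and Dobrescu and Poppitz showed that their
cancellation requires the number of identical generations to be a multiple of
three \cite{dp}. A remnant of the 6-d Lorentz group also suppresses proton
decay \cite{adpy}.

What does it cost? The reducible anomalies must be cancelled by Green-Schwarz
(GS) two-forms \cite{gs}, and these leave axions in four dimensions.
Ref.~\cite{dp} suggested that terms at the orbifold fixed points could make
the axions heavy.

The closest earlier work is by Fabbrichesi, Piai and Tasinato \cite{fpt}, to
whom the idea of bounding $R$ with these axions is due. They took two
two-forms, with the $SU(2)$ and $SU(3)$ instanton densities in their Bianchi
identities. Minimising the photon and nucleon couplings of the axions over two
free parameters, they found $A^{-1/2}>10^9$ GeV, where $A$ is the compact
area. This is not a bound on 6-d UED as such, for two reasons. First, it
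depends on their choice of two-forms: Sec.~\ref{sec:one} gives a simpler GS
sector for which their argument yields no bound at all. Second, they left open
whether half of the axions can get masses at the fixed points, and noted that
$R^{-1}\sim$ TeV is allowed if they can.

I close both gaps. For any number of two-forms with any couplings, and under
the assumptions listed in Sec.~\ref{sec:form}, the three-generation model on
the chiral square contains a QCD axion with decay constant
\be
F_G\le\frac{12.6}{\Lambda R}\,R^{-1}\,,
\label{headline}
\ee
where $\Lambda$ is the cutoff. For $\Lambda R\ge2$, published supernova limits
then give $R^{-1}\gtrsim2\times10^7$ GeV. This number is smaller than the one
that Ref.~\cite{fpt} finds in its particular model. It holds, however, for
every GS sector, and it is four orders of magnitude above the collider limits,
which were the only ones with that generality.

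The sections below contain (i) the formulation, (ii) the theoretical bounds,
(iii) their astrophysical consequences, and (iv) the model with one two-form.

\section{Formulation}
\label{sec:form}

Spacetime is $M_4\times\Sigma$, where $\Sigma$ is a flat orientable orbifold
of area $A$ with coordinates $y$. For the chiral square \cite{square},
$A=\pi^2R^2$. One generation consists of the Weyl fermions \cite{dp}
\be
Q_+,\ U_-,\ D_-,\quad L_\sigma,\ E_{-\sigma},\ N_{-\sigma}\,,
\qquad\sigma=\pm\,,
\label{content}
\ee
where the subscript is the 6-d chirality.

Let $q_G$ and $q_W$ be the second Chern forms of $SU(3)$ and $SU(2)$, so that
a unit instanton has $|\int q|=1$. In four dimensions, up to a common sign,
\be
q_G=\frac{g_s^2}{32\pi^2}\,G^a_{\mu\nu}\tilde G^{a\mu\nu},\qquad
q_W=\frac{g^2}{32\pi^2}\,W^I_{\mu\nu}\tilde W^{I\mu\nu}.
\ee
A Weyl fermion of chirality $\pm$ in a representation $V$ adds
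$\pm[\hat A\,{\rm ch}\,V]_8$ to the anomaly polynomial $I_8$. We have
${\rm ch}({\bf3})=3-q_G+\dots$ and ${\rm ch}({\bf2})=2-q_W+\dots$, and only
the quark doublets feel both groups. Hence
\be
I_8=\nu\,q_Gq_W+\dots\,,
\label{mixed}
\ee
where $\nu$ is the number of $Q_+$ minus the number of $Q_-$. For identical
generations $\nu=n_g=3$. If three generations have unrelated chiralities,
$\nu$ is odd and so still nonzero.

The GS sector consists of $n$ two-forms $B_i$, with
\bea
&&S=\sum_{i=1}^n\int\Big(-\frac12H_i\wedge *H_i+B_i\wedge Y_i\Big),
\nonumber\\
&&dH_i=X_i\,.
\label{gsaction}
\eea
Here $H_i$ is $dB_i$ plus a Chern-Simons form, and $X_i,Y_i$ are real linear
combinations of characteristic four-forms. Any positive kinetic matrix can be
brought to this form. A chiral two-form is the case $X_i=\pm Y_i$, in which
the other chiral half decouples. With a suitable sign convention, the
anomalies cancel if
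\be
\sum_iX_iY_i=2\pi I_8\,.
\label{cancel}
\ee
A GS term for a scalar or a four-form always involves the hypercharge field
strength, so it cannot contribute to the term (\ref{mixed}).

Collect the field strengths and their duals into a $2n$-component three-form
$\cH=(H_i,\pm*\!H_i)$. Choose the sign so that the Bianchi identities and the
field equations read
\be
d\cH=(X_i,Y_i)=u_G\,q_G+u_W\,q_W+\dots
\label{bulk}
\ee
This defines two vectors $u_G,u_W\in\mathbb{R}^{2n}$. The dots stand for
hypercharge and curvature terms.

The assumptions are the following.
\begin{itemize}
\item[(A1)] The bulk gauge group is that of the SM, $\nu\ne0$, and the anomaly
is cancelled as in Eq.~(\ref{cancel}). This is the setting of Ref.~\cite{dp}.
\item[(A2)] The fixed points may carry any additional fields and any local
gauge-invariant action. Their energy, measured from the vacuum, is
non-negative, and they add no light particles with SM charges.
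\item[(A3)] The model is an effective theory up to a scale $\Lambda$. The tree
amplitudes of the bulk action obey partial-wave unitarity for
$\sqrt s\le\Lambda$, and further operators are suppressed by $\Lambda$.
\item[(A4)] Strings charged under the $B_i$ can be ignored. A string of
tension $T$ would violate Eq.~(\ref{bulk}) through Euclidean worldsheets that
wrap all of $\Sigma$, with weight $e^{-TA}$. I take this weight to be
negligible.
\end{itemize}

\section{Indirect Bounds on 1/R}

\subsection{The anomaly inequality}

Let $P$ be the orthogonal matrix that exchanges the two halves of
$\mathbb{R}^{2n}$. The coefficient of $q_Gq_W$ in Eq.~(\ref{cancel}) gives
$u_G\cdot Pu_W=2\pi\nu$. By the Cauchy-Schwarz inequality,
\be
|u_G|\,|u_W|\ge2\pi|\nu|\,.
\label{cs}
\ee

To see what this means in four dimensions, drop the fixed-point terms for the
moment. The components $B_{\mu\nu}$ and $B_{45}$ are invariant under rotations
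of the $y$ plane, so both have zero modes. Write
$B_i=B_i^{(4)}+b_i\,\omega/\sqrt A$, where $\omega$ is the area form of
$\Sigma$. Integrating Eq.~(\ref{gsaction}) over $\Sigma$ gives
\be
\sum_i\Big(-\frac A2H^{(4)}_i\!\wedge *H^{(4)}_i
-\frac12db_i\wedge *db_i+\sqrt A\,b_iY_i\Big).
\ee
Now dualise in the standard way \cite{sw}: add
$\sqrt A\,a_i(X_i-dH_i^{(4)})$ and integrate out $H_i^{(4)}$. This replaces
the first term by $-\frac12da_i\wedge*da_i+\sqrt A\,a_iX_i$. The $2n$ scalars
$\phi=(a_i,b_i)$ therefore have
\be
{\cal L}=-\tfrac12(\partial\phi)^2+\phi\cdot(c_G\,q_G+c_W\,q_W+\dots)\,,
\label{L4}
\ee
with $c_G=\sqrt A\,u_G$ and $c_W=\sqrt A\,u_W$.

For any Lagrangian of the form (\ref{L4}), define
\be
F_G=1/|c_G|\,,\qquad F_W=1/|c_W|\,.
\ee
The component of $\phi$ along $c_G$ is the only one that couples to gluons. It
is a QCD axion, and $F_G$ is its decay constant in the usual normalisation.
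Equation (\ref{cs}) becomes
\be
F_G\,F_W\le\frac1{2\pi|\nu|A}\,.
\label{sumrule}
\ee
No GS coupling appears here. Making the QCD axion invisible forces some axion
to couple strongly to the $W$.

\subsection{Fixed-point terms}
\label{sec:fixed}

I now restore an arbitrary fixed-point sector obeying (A2), and show that
\be
F_G\le\frac1{\sqrt A\,|u_G|}\,,\qquad F_W\le\frac1{\sqrt A\,|u_W|}\,.
\label{lemma}
\ee
The argument has three steps.

{\em The currents.} Fixed-point terms do not alter Eq.~(\ref{bulk}) at a point
$y$ away from the fixed points. Restrict $\cH$ to the slice $M_4\times\{y\}$.
Its 4-d Hodge dual is a set of $2n$ gauge-invariant currents $j^\mu$, whose
divergences in a zero-mode gauge background are
\be
\partial_\mu j^\mu=u_G\,q_G+u_W\,q_W+\dots
\label{ward}
\ee
Gauge-invariant bulk operators can add terms to $\cH$, but they leave the
right-hand side unchanged. So the 4-d theory has symmetries that are exact
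apart from the SM gauge anomalies, and the SM fields are neutral under them.

{\em The axions.} At low energy, let $\phi$ denote all the canonically
normalised neutral scalars that are massless before QCD effects, including any
that live at the fixed points. Their gauge couplings have the form (\ref{L4})
with some $c_G,c_W$. There are no other light charged fields, so the anomalies
in Eq.~(\ref{ward}) must be reproduced by shifts of $\phi$. Thus
$j^\mu=f\,\partial^\mu\phi+\dots$ for a constant matrix $f$. The field
equation of $\phi$ then gives, up to a common sign,
\be
u_G=f\,c_G\,,\qquad u_W=f\,c_W\,.
\label{match}
\ee
By Eq.~(\ref{cs}) neither $u_G$ nor $u_W$ vanishes, so neither does $c_G$ or
$c_W$. The axions therefore survive. A localised mass term for $a_i$ or $b_i$
would add a term linear in that field to Eq.~(\ref{ward}), contradicting a
local equation of the bulk. For $b_i$ this was noted in Ref.~\cite{fpt}; the
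case of $a_i$ is the one left open there.

{\em Their normalisation.} Switch off the SM gauge fields, and take a
spatially homogeneous state with a small constant $\dot\phi=v$. Its 4-d energy
density is $|v|^2/2$ and its charge densities are $\cH_{123}=\pm fv$. The
$(m123)$ component of $d\cH=0$, with $m=4,5$, shows that $\cH_{123}$ is the
same at all bulk points.

The bulk energy density of $B_i$ is half the sum of the squares of the
independent components of $H_i$. Among these are $H_{i,123}$ and
$H_{i,045}=\pm(*H_i)_{123}$. The bulk energy density is therefore at least
$|\cH_{123}|^2/2$. Integrating over $\Sigma$, and using the positivity of all
other contributions, we get
\be
|v|^2\ge A\,|fv|^2\qquad\hbox{for every }v\,.
\label{energy}
\ee
Setting $v\propto c_G$ and $v\propto c_W$ and using Eq.~(\ref{match}) proves
Eq.~(\ref{lemma}). Together with Eq.~(\ref{cs}), it follows that {\em the
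inequality (\ref{sumrule}) holds for every GS sector and every fixed-point
sector allowed by (A1), (A2) and (A4).}

Positivity is not a delicate assumption. If negative localised terms cancel at
most a fraction $1-\epsilon$ of the bulk energy, $A$ is replaced by
$\epsilon A$ in Eq.~(\ref{energy}). Bringing the final limit down to the TeV
scale in this way would need $\epsilon\sim10^{-8}$.

\subsection{Unitarity}

It remains to bound $|u_W|$ from above. Unitarity bounds on axion-gauge
couplings are well known \cite{unit,reece}, and I rederive the one needed here
to fix its coefficient.

The zero modes of the $W$ are constant on $\Sigma$, so in the bulk action they
source only the constant modes of the two-forms. Their tree amplitudes are
thus those of Eq.~(\ref{L4}), with $c_W=\sqrt A\,u_W$, even above $1/R$. The
component $\phi_W$ of $\phi$ along $u_W$ has the interaction
$\frac14\gamma\,\phi_WW^I_{\mu\nu}\tilde W^{I\mu\nu}$, where
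\be
\gamma=\frac{\alpha_2}{2\pi}\sqrt A\,|u_W|\,,\qquad
\alpha_2=\frac{g^2}{4\pi}\,.
\ee

Consider $W^I_+W^J_+\to W^K_-W^L_-$ at $s\gg m_W^2$, where the subscripts are
helicities. The Yang-Mills tree amplitude vanishes in this channel. With all
particles incoming, the axion vertex is $\frac12\gamma\,[12]^2\delta^{IJ}$ up
to a phase. The ratio $[12]^2[34]^2/s^2$ is a phase that is symmetric in the
four particles. The three exchange diagrams therefore add up to
\be
{\cal M}=\frac{\gamma^2}4\big(s\,\delta^{IJ}\delta^{KL}
+t\,\delta^{IK}\delta^{JL}+u\,\delta^{IL}\delta^{JK}\big),
\ee
again up to a phase. Between the normalised singlet states
$\sum_I|W^IW^I\rangle/\sqrt3$ this is
\be
{\cal M}=\frac{\gamma^2}4(3s+t+u)=\frac{\gamma^2s}2\,,
\ee
which is a pure $s$-wave. For identical particles $a_0={\cal M}/32\pi$. Since
$2ia_0$ is an off-diagonal element of a unitary matrix, $|a_0|\le1/2$. At
$\sqrt s=\Lambda$ this says $\gamma^2\le32\pi/\Lambda^2$, or
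\be
\sqrt A\,|u_W|\le\frac{2\pi\sqrt{32\pi}}{\alpha_2\Lambda}\,.
\label{uw}
\ee

One may ask whether the $W$ coupling can be rotated away, since baryon number
has an $SU(2)$ anomaly. Such a rotation only trades it for a derivative
coupling and leaves the amplitude unchanged. A true cancellation would need an
additional operator $H_{MNP}\bar\psi\Gamma^{MNP}\psi$ with a coefficient of
order $A|u_W|$. When Eq.~(\ref{uw}) is violated, that operator is suppressed
by a scale well below $1/R$, contrary to (A3).

Now use Eqs.~(\ref{lemma}), (\ref{cs}) and (\ref{uw}), in this order:
\be
F_G\le\frac1{\sqrt A\,|u_G|}\le\frac{|u_W|}{2\pi|\nu|\sqrt A}
\le\frac{\sqrt{32\pi}}{|\nu|\,\alpha_2\,A\,\Lambda}\,.
\label{main}
\ee
This is the main result. {\em Under (A1)--(A4), 6-d UED contains a QCD axion
whose decay constant obeys Eq.~(\ref{main}).}

\section{Astrophysical Bounds}

One-loop SM running gives
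$\alpha_2^{-1}(\mu)=29.6+(19/12\pi)\ln(\mu/m_Z)$, so $\alpha_2\ge0.027$ up to
$2\times10^8$ GeV. Above $1/R$ the Kaluza-Klein (KK) modes make $\alpha_2$
larger \cite{dp}. With $\nu=3$ and $A=\pi^2R^2$, Eq.~(\ref{main}) then gives
Eq.~(\ref{headline}), that is,
\be
R^{-1}\gtrsim0.080\,(\Lambda R)\,F_G\,.
\label{final}
\ee
A theory that describes KK pair production needs $\Lambda R\ge2$, and the
usual estimate for the 6-d model is $\Lambda R\simeq5$ \cite{dp}.

The axion mass is $m_a\simeq5.7\,{\rm meV}\,(10^9\,{\rm GeV}/F_G)$
\cite{mass}. I use three published limits on $F_G$.
\begin{itemize}
\item
For canonical QCD axions, SN 1987A excludes both the free-streaming and the
trapped regime \cite{lella}. If the nucleon couplings come from $G\tilde G$
alone, the limit is $m_a<8$--19 meV, depending on the pion abundance. The
weaker end gives $F_G>3\times10^8$ GeV. This analysis covers
$m_a\lesssim1$ MeV, and heavier QCD axions fall under the old laboratory limit
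$F_G\gtrsim10^4$ GeV \cite{kim}.
\item
Derivative couplings can be tuned to cancel the leading nucleon couplings. An
emission channel fixed by $G\tilde G$ remains, and it gives
$F_G>1.1^{+0.4}_{-0.6}\times10^8$ GeV at 68\% CL \cite{springmann}. This is a
cooling bound. I have not examined whether a specially tuned axion could hide
in the trapped regime.
\item
Without any astrophysics, NA62 data on $K^+\to\pi^+$ plus missing energy give
$F_G>4.9\times10^4$ GeV, barring extreme cancellations \cite{na62}.
\end{itemize}
Table~\ref{tab} shows the consequences. They inherit the uncertainties of the
limits on $F_G$, which enter linearly. On $T^2/\mathbb{Z}_2$ with two equal
radii the area is $2\pi^2R^2$ and the entries double. For $|\nu|=1$ they are
divided by three.

\begin{table}[htbp]
\caption{Lower limits on $R^{-1}$, in GeV, for three identical generations on
the chiral square.}
\label{tab}
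\begin{ruledtabular}
\begin{tabular}{lcc}
Input & $\Lambda R=2$ & $\Lambda R=5$\\ \hline
SN 1987A, canonical \cite{lella} & $5\times10^7$ & $1\times10^8$\\
SN 1987A, tuned \cite{springmann} & $2\times10^7$ & $4\times10^7$\\
NA62 \cite{na62} & $8\times10^3$ & $2\times10^4$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Colliders and dark matter}

The laboratory entry alone puts the KK modes beyond pair production at the
LHC. The supernova entries also put the lightest KK particle far above the
unitarity limit of about 340 TeV on the mass of a thermal relic \cite{gk}. It
therefore cannot be standard freeze-out dark matter.

A TeV-scale 6-d model has to give up one of the assumptions. It could cancel
$\nu$ with extra bulk fermions, or replace the two-forms by Wess-Zumino terms
of a broken gauge symmetry \cite{fpps}. In either case the argument of
Ref.~\cite{dp} for three generations no longer applies as it stands. It could
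also add a confining bulk gauge group, or strings light enough to make the
axion heavy. The present bound says nothing about these alternatives.

\section{6-d UED with One Two-Form}
\label{sec:one}

Refs.~\cite{dp,fpt} use two two-forms. I now show that one suffices, and that
the resulting model makes Eq.~(\ref{sumrule}) sharp.

Take the gauge group $G=S(U(3)\times U(2))$. This is the SM group modulo
$\mathbb{Z}_6$, and anomaly cancellation for it implies cancellation for the
other global forms. Let $\Phi$ be the rank-two Higgs bundle and $\cD$ the
rank-three bundle of the singlet $D$. Put $h=c_1(\Phi)=-c_1(\cD)$. Then
\be
c_2(\Phi)=q_W+\tfrac14h^2\,,\qquad c_2(\cD)=q_G+\tfrac13h^2\,.
\ee
The orbifold rotation acts on the fermions with an extra phase, which is how
the chiral zero modes arise. To allow for it I work on spin$^c$ manifolds with
spin$^c$ class $t$, giving quarks the charge $1$ and leptons the charge
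$\sigma$. Spin manifolds are the case $t=0$.

The quarks $Q,U,D$ live in $\cD\otimes\Phi$, $\cD\otimes\det\Phi$ and $\cD$.
The leptons $L,N,E$ are obtained by replacing $\cD$ with $\det\Phi^{-1}$. If
$x_1,x_2$ are the Chern roots of $\Phi$, one generation therefore has the
Chern character
\be
-\big(e^{t/2}{\rm ch}\,\cD+\sigma e^{\sigma t/2-h}\big)
(1-e^{x_1})(1-e^{x_2})\,.
\ee
The last two factors give
\be
c_2(\Phi)\,e^{h/2}\Big[1+\frac{h^2-2c_2(\Phi)}{24}+\dots\Big],
\ee
so the whole anomaly is divisible by $c_2(\Phi)$. Next,
\be
e^{h/2}{\rm ch}\,\cD=3+\tfrac12h+\tfrac38h^2-c_2(\cD)+\dots
\ee
With $k=3+\sigma$, the product
$e^{h/2}(e^{t/2}{\rm ch}\,\cD+\sigma e^{\sigma t/2-h})$ has degree-zero part
$k$ and degree-four part $k(h^2+t^2)/8-c_2(\cD)$. The $th$ terms cancel
between quarks and leptons. Including $\hat A=1-p_1/24+\dots$, we find
\bea
I_8&=&\hat X\,\hat Y\,,\qquad\hat X=c_2(\Phi)\,,\label{fact}\\
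\hat Y&=&n_g\Big[c_2(\cD)+\frac k{12}\big(c_2(\Phi)-2h^2+\lambda\big)\Big],
\nonumber
\eea
where $\lambda=(p_1-3t^2)/2$. A single two-form with
\be
X=\sqrt\kappa\,\hat X\,,\qquad Y=2\pi\hat Y/\sqrt\kappa
\ee
thus cancels all local anomalies, for either $\sigma$ and any $\kappa>0$.

For $\sigma=+$ one can say more: {\em all local and global anomalies on smooth
spin$^c$ manifolds can be cancelled if and only if $n_g$ is a multiple of
three.} Necessity is the result of Ref.~\cite{dp}, now understood as a
quantisation condition on the GS couplings \cite{global}.

For sufficiency I follow the bordism method of Ref.~\cite{mm}. The class
$(p_1-t^2)/2$ is integral on spin$^c$ manifolds, and hence so is $\lambda$.
With $k=4$ and $3\,|\,n_g$, both $\hat X$ and $\hat Y$ are then integral. The
GS term is therefore globally defined, and its anomaly is given by the product
of their differential refinements \cite{hty}. On a closed seven-manifold that
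bounds an eight-manifold $Z$, this anomaly is the phase
$\exp(-2\pi i\int_Z\hat X\hat Y)$. By the Atiyah-Patodi-Singer theorem the
fermion anomaly is $\exp(2\pi i\int_ZI_8)$ \cite{wy}. The two cancel by
Eq.~(\ref{fact}).

It remains to check that every such seven-manifold bounds. The ring
$H^*(BG;\mathbb{Z})$ is polynomial in $h$, $c_2(\Phi)$, $c_2(\cD)$ and
$c_3(\cD)$, so the homology of $BG$ is free and lies in even degrees. The
groups $\Omega_j^{{\rm Spin}^c}({\rm pt})$ vanish for odd $j\le7$ \cite{bg}.
Every term of total degree seven in the Atiyah-Hirzebruch spectral sequence
then vanishes, and $\Omega_7^{{\rm Spin}^c}(BG)=0$. This completes the proof.
It covers orbifolds whose conical points have been rounded off.

The model with $n_g=3$ and $\sigma=+$ has the following properties.
\begin{itemize}
\item
Its couplings are $u_G=(0,6\pi/\sqrt\kappa)$ and
$u_W=(\sqrt\kappa,2\pi/\sqrt\kappa)$. Without fixed-point terms,
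\be
F_GF_W=\frac1{6\pi A}\Big(1+\frac{4\pi^2}{\kappa^2}\Big)^{-1/2}.
\ee
The constant in Eq.~(\ref{sumrule}) therefore cannot be improved. At the
largest $\kappa$ allowed by Eq.~(\ref{uw}), about
$5\times10^5/(\Lambda R)^2$, the bound (\ref{main}) is saturated up to
corrections of order $\kappa^{-2}$.
\item
In a purely electromagnetic and gluonic background the Higgs vacuum value is a
covariantly constant section of $\Phi$, so $c_2(\Phi)=0$. The axion $a$ thus
has no tree-level coupling to two photons or two gluons; it is photophobic in
the sense of Ref.~\cite{photo}. The photon and nucleon couplings of $b$ scale
as $\kappa^{-1/2}$ at fixed $R$. The tree-level couplings used in
Ref.~\cite{fpt} can therefore be made arbitrarily small, and another input,
such as Eq.~(\ref{uw}), is needed to bound $R$.
\item
In the same background $h$ is the electromagnetic Chern form, and the gauge
part of $\hat Y$ is $3(q_G-h^2/3)$. A QCD axion with electromagnetic to colour
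anomaly ratio $E/N$ couples to $q_G-(E/N)h^2/4$. The model thus predicts
$E/N=4/3$. For $\sigma=-$, Eq.~(\ref{fact}) gives $E/N=0$ instead. An axion
experiment could therefore determine the relative 6-d chirality of quarks and
leptons, although the KK modes are out of reach.
\end{itemize}

\end{document}
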